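\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\B}{\mathbb B}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\K}{\mathcal K}
\newcommand{\PP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cc}{\mathbf c}
\newcommand{\pp}{\mathbf p}
\newcommand{\y}{\mathbf y}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

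\title[Sharp limit laws for Euler characteristic processes]{Sharp functional limit laws for Euler characteristic processes of extreme sample clouds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Thomas and Owada proved strong laws of large numbers, uniform on bounded time intervals, for the Euler characteristic process of a geometric complex built on the sample points outside an expanding ball. We determine the exact rate in these laws through a functional law of the iterated logarithm, and we prove a functional central limit theorem. The results cover regularly varying and von Mises tails in every dimension $d\ge2$, including the planar exponential case that was previously excluded. For the \v Cech complex in the crackle regime, all three laws hold in the supremum norm over the entire half-line. For the Vietoris--Rips complex in dimension $d\ge3$, even the weak law fails in that norm.
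\end{abstract}

\maketitle

\section{Introduction}

\subsection{Topological crackle and the Euler characteristic}

A large sample from a distribution with unbounded support has a dense core, surrounded by scattered points. When the tail is at least as heavy as an exponential one, the scattered points create many components and cycles. This phenomenon is called \emph{topological crackle} \cite{ABW,OA}. One way to measure it is to discard the points in a ball $B(0,R_n)$, build a complex of scale $t$ on the remaining ones, and follow its Euler characteristic $\chi_n(t)$ as the ``time'' $t$ grows.

Let $f$ be the density of the $n$ sample points, and let $m_n$ be the expected number of points that are kept. Assuming $nf(R_n)\to\xi\in(0,\infty)$, Thomas and Owada \cite{TO} proved that $\chi_n/m_n$ converges almost surely, uniformly on bounded intervals. They treat regularly varying densities, and densities proportional to $e^{-\psi(|x|)}$ with $\psi$ regularly varying of index $\tau\le1$. They exclude the case $d=2$, $\tau=1$, give no rate, and leave the central limit theorem as a problem.

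\subsection{Exact rates and unbounded time}

We strengthen both theorems of \cite{TO} in three ways.

First, $\chi_n-\E\chi_n$ has exact almost sure order $\sqrt{m_n\log\log n}$. We identify all limit points at this order and prove the functional central limit theorem. No hypothesis is added to those of \cite{TO}, and the exclusion of $d=2$, $\tau=1$ is removed. Lighter tails, such as the Gaussian, are also covered.

Second, for the \v Cech complex in the crackle regime, the strong law, its rate and the central limit theorem hold uniformly over \emph{all} $t\ge0$.

Third, this extension is false for the Vietoris--Rips complex. When $t$ is close to the edge length of a regular simplex inscribed in the discarded ball, $|\chi_n(t)|$ reaches the order $R_n^{d(d-1)/2}$. This defeats the law of large numbers in both settings of \cite{TO} when $d\ge3$, and for exponential tails when $d=2$. We do not settle the half-line question for planar Vietoris--Rips complexes with tails heavier than exponential.

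The closest later work is by Owada and Wei \cite{OW}, who prove strong laws for Betti numbers in the tail on $[0,1]$. In the regime $nf(R_n)\to\xi$ they too exclude $d=2$, $\tau=1$. Central limit theorems in the tail are known for subgraph counts, Betti numbers and local $U$-statistics \cite{O17,O18,Th}. Away from the tail, the Euler characteristic obeys a functional central limit theorem \cite{TOcrit} and, at a fixed time, a law of the iterated logarithm \cite{Kr}. For sparse complexes see \cite{ST}. At $t=0$ our problem concerns the tail empirical process, studied in \cite{Ma}.

Several ideas are borrowed. The local asymptotics of the density follow \cite{O17,TO}. Passing from moderate deviations to an iterated logarithm law is a standard route, used in stochastic geometry in \cite{BESY,ST}. Critical simplices come from the Morse theory of \v Cech complexes \cite{BA,BE}. The role of inscribed regular simplices for Vietoris--Rips thickenings of spheres was found in \cite{AAF}, and related spikes for samples on a circle appear in \cite{AAM,Lim}.

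\subsection{Organization of the paper}

Section \ref{s:pre} sets up the model and the limits. Sections \ref{s:rv} and \ref{s:exp} state the results for the two kinds of tail. Section \ref{s:proof} proves them together.

\section{Preliminaries}\label{s:pre}

Let $X_1,X_2,\dots$ be i.i.d.\ in $\R^d$, $d\ge2$, with a spherically symmetric density, written $f(x)=f(|x|)$. Put $\X_n=\{X_1,\dots,X_n\}$ and $\bar F(z)=\P(|X_1|\ge z)$. Balls $B(x,r)$ are open, $s_{d-1}$ is the area of the unit sphere, and $\|\cdot\|_I$ is the supremum norm on $I$.

We use the complexes of \cite{TO}. Let $h$ be a measurable $\{0,1\}$-valued function of non-empty finite subsets of $\R^d$. Set $h_t(\Y)=h(\Y/t)$ for $t>0$, and $h_0(\Y)=\one\{\#\Y=1\}$. We assume that $h$ is translation invariant, that it is non-increasing under inclusion, that $h(\Y)=0$ when $\diam\Y>c_0$, and that $t\mapsto h_t(\Y)$ is non-decreasing and right continuous. The complex $\K(\X,t)$ consists of the sets $\Y\subset\X$ with $h_t(\Y)=1$, and its Euler characteristic is
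\[
\chi(\X,t)=\sum_{\emptyset\ne\Y\subset\X}(-1)^{\#\Y-1}h_t(\Y).
\]
In the \emph{\v Cech complex}, $h_t(\Y)=1$ means that $\Y$ lies in a closed ball of radius $t/2$. In the \emph{Vietoris--Rips complex}, it means that $\diam\Y\le t$.

Let $R_n\to\infty$, and let $(r_n)$ be a positive regularly varying sequence, which serves as the unit of length. Define
\[
\chi_n(t)=\chi\big(\X_n\setminus B(0,R_n),\,r_nt\big),\qquad m_n=n\bar F(R_n),\qquad \ell_n=\sqrt{2m_n\log\log n}.
\]
We assume throughout that, for some $\xi\in(0,\infty)$ and $\eta>0$,
\begin{equation}\label{e:reg}
nr_n^df(R_n)\to\xi,\qquad m_n\ge(\log n)^\eta\ \text{ for large }n.
\end{equation}
The model of \cite{TO} is $r_n\equiv1$. Under the hypotheses there, the second condition is automatic, as we check below.

Each kind of tail determines a random function $\Lambda:\R^d\to[0,\xi]$, the limiting intensity seen from a typical extreme point. Write $\Lambda^k(d\y)=\prod_{i\le k}\Lambda(y_i)\,dy_i$, and let an integral over no variables be the value of its integrand. Put
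\begin{align*}
\mu(t)&=\sum_{k\ge0}\frac{(-1)^k}{(k+1)!}\,\E\int h_t(0,\y)\,\Lambda^k(d\y),\qquad
H_t(\Y)=\sum_{k\ge0}\frac{(-1)^k}{k!}\int h_t(\Y\cup\y)\,\Lambda^k(d\y),\\
\Sigma(t,t')&=\sum_{j\ge1}\frac1{j!}\,\E\int H_t(0,\y)H_{t'}(0,\y)\,\Lambda^{j-1}(d\y).
\end{align*}
These series converge absolutely, because $h$ is local and $\Lambda$ is bounded. Let $\B_I$ be the unit ball of the reproducing kernel Hilbert space of $\Sigma$ on $I$.

\begin{definition}
We say that \emph{the three limit laws hold on $I$} if the following are true in the norm $\|\cdot\|_I$.
\begin{itemize}
\item \emph{Strong law:} $\chi_n/m_n\to\mu$ almost surely.
\item \emph{Law of the iterated logarithm:} $\B_I$ is compact. Almost surely, $U_n=(\chi_n-\E\chi_n)/\ell_n$ satisfies $\dist(U_n,\B_I)\to0$, and every element of $\B_I$ is a limit point of $(U_n)$.
\item \emph{Central limit theorem:} $(\chi_n-\E\chi_n)/\sqrt{m_n}$ converges weakly in $\ell^\infty(I)$, in the sense of \cite{VW}, to a continuous centred Gaussian process with covariance $\Sigma$.
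\end{itemize}
\end{definition}

Since $\Sigma(0,0)=1$, the second law gives the exact rate
\begin{equation}\label{e:rate}
\limsup_{n\to\infty}\frac{\|\chi_n-\E\chi_n\|_I}{\sqrt{2m_n\log\log n}}=\sup_{t\in I}\sqrt{\Sigma(t,t)}\in[1,\infty)\quad\text{a.s.}
\end{equation}
for the intervals $I=[0,T]$ and $I=[0,\infty)$ on which it holds.

\begin{definition}
Let $r_n\equiv1$ and $t_n(\epsilon)=R_n\sqrt{2(d+1)/d}+\epsilon$. The process \emph{has a spike} if for every $\delta>0$ there are $\epsilon,c>0$ with
\[
\liminf_{n\to\infty}\P\Big((-1)^d\chi_n(t_n(\epsilon))\ge cR_n^{d(d-1)/2}\Big)\ge1-\delta .
\]
\end{definition}

\section{Regularly varying tail case}\label{s:rv}

Suppose that $f$ is regularly varying at infinity with index $-\alpha$, where $\alpha>d$. Let $\rho$ have density $(\alpha-d)(1+y)^{d-1-\alpha}$ on $[0,\infty)$, and let $\Lambda\equiv\xi(1+\rho)^{-\alpha}$. Here
\[
m_n\sim\frac{s_{d-1}\xi}{\alpha-d}\,(R_n/r_n)^d .
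\]
If $r_n\equiv1$, then $m_n=n^{d/\alpha+o(1)}$, so the second condition in \eqref{e:reg} follows from the first.

\begin{theorem}\label{t:rv}
Assume \eqref{e:reg}.
\begin{enumerate}
\item[(i)] For every $h$ and every $T<\infty$, the three limit laws hold on $[0,T]$.
\item[(ii)] For the \v Cech complex, the three limit laws hold on $[0,\infty)$.
\item[(iii)] Let $r_n\equiv1$ and $d\ge3$. For the Vietoris--Rips complex the process has a spike, and $\chi_n/m_n$ does not converge uniformly on $[0,\infty)$, even in probability.
\end{enumerate}
\end{theorem}

The strong law in (i) with $r_n\equiv1$ is Theorem 3.1 of \cite{TO}.

\begin{example}
Take $f(x)=C/(1+|x|^\alpha)$, $r_n\equiv1$ and $R_n=(Cn)^{1/\alpha}$. For the \v Cech complex, \eqref{e:rate} shows that $\sup_{t\ge0}|\chi_n(t)-\E\chi_n(t)|$ has exact almost sure order $n^{d/(2\alpha)}\sqrt{\log\log n}$. For the Vietoris--Rips complex with $d\ge4$, the quantity $\sup_{t\ge0}|\chi_n(t)|/m_n$ tends to infinity in probability.
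\end{example}

\section{Exponentially decaying tail case}\label{s:exp}

Suppose that $f(z)=Ce^{-\psi(z)}$, where $\psi$ eventually has a positive continuous derivative. We require that $a=1/\psi'$ satisfies
\begin{equation}\label{e:vm}
\sup_{y\ge0}\frac{|a(z+y)-a(z)|}{a(z)+y}\to0\quad(z\to\infty),\qquad \frac{a(R_n)}{r_n}\to\zeta\in[0,\infty].
\end{equation}
The first condition holds under the von Mises condition $a'\to0$. It also holds if $a$ is regularly varying with index $1-\tau$, $\tau>0$, as in \cite{TO}. To see this, use the uniform convergence theorem for $y\le\delta z$, and $a(z)=o(z)$ for $y>\delta z$.

Let $\rho$ be standard exponential, and let $\theta$ be independent and uniform on the unit sphere. Put
\[
\Lambda(y)=\xi e^{-\rho-\langle\theta,y\rangle/\zeta}\,\one\{\rho+\langle\theta,y\rangle/\zeta\ge0\},
\]
with $\Lambda\equiv0$ if $\zeta=0$. Here $m_n\sim s_{d-1}\xi\,a(R_n)R_n^{d-1}/r_n^d$.

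\begin{theorem}\label{t:exp}
Assume \eqref{e:reg} and \eqref{e:vm}.
\begin{enumerate}
\item[(i)] For every $h$ and every $T<\infty$, the three limit laws hold on $[0,T]$.
\item[(ii)] For the \v Cech complex, the three limit laws hold on $[0,\infty)$ if and only if $\zeta>0$.
\item[(iii)] Let $r_n\equiv1$ and $\zeta>0$, and let $a$ be regularly varying with index $1-\tau$, $0<\tau\le1$. Suppose that $d\ge3$, or that $d=2$ and $\zeta<\infty$. For the Vietoris--Rips complex the process has a spike, and $\chi_n/m_n$ does not converge uniformly on $[0,\infty)$, even in probability.
\end{enumerate}
\end{theorem}

If $r_n\equiv1$ and $a$ has index $1-\tau$, then $m_n=(\log n)^{d/\tau-1+o(1)}$. So (i) applies for all $\tau<d$, and it contains Theorem 4.1 of \cite{TO}. The limit is constant in $t$ when $1<\tau<d$. For $\tau>d$ no strong law is possible, since $m_n\to0$ and $\chi_n(0)$ is an integer.

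\begin{example}
Take $d=2$, $f(x)=e^{-|x|}/(2\pi)$, $r_n\equiv1$ and $R_n=\log(n/2\pi)$. This is the case left out of \cite{TO}. Now $\xi=\zeta=1$, and $\chi_n/(2\pi\log n)\to\mu$ almost surely. The convergence is uniform on $[0,\infty)$ for the \v Cech complex. For the Vietoris--Rips complex it is uniform on bounded intervals but not on $[0,\infty)$.

For the standard Gaussian density in any dimension $d\ge2$, take $r_n=(2\log n)^{-1/2}$ and define $R_n$ by $nr_n^df(R_n)=\xi$. Then $\zeta=1$ and $m_n\sim s_{d-1}\xi(2\log n)^{d-1}$, so (i) and (ii) apply.
\end{example}

\section{Proofs of main theorems}\label{s:proof}

All estimates are for large $n$. The positive constants $C,c$ do not depend on $n$ and may change between occurrences. We write $m=m_n$ and $\tilde V=V-\E V$, and we use the Mecke formula \cite[Theorem 4.4]{LP} for moments of Poisson sums.

To treat both tails at once, set $a(z)=z$, $\zeta=\infty$, $\kappa(y)=(1+y)^{-\alpha}$ and $\gamma=1-d/\alpha$ in the regularly varying case. Set $\kappa(y)=e^{-y}$ and $\gamma=1$ in the exponential case.

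\subsection{Tail estimates and Poissonization}

\begin{lemma}\label{l:tail}
Write $z_y=z+ya(z)$. There is $q>d$, which can be taken arbitrarily large in the exponential case, such that the following hold for large $z$ and all $y\ge0$.
\begin{enumerate}
\item[(a)] $a(z)\le z$, $a(z_y)\le2(1+y)a(z)$, and $f(z_y)\le C(1+y)^{-q}f(z)$. As $z\to\infty$, $f(z_y)/f(z)\to\kappa(y)$ locally uniformly in $y$.
\item[(b)] $\bar F(z)\sim c_*a(z)z^{d-1}f(z)$, where $c_*=s_{d-1}/(\alpha-d)$ or $c_*=s_{d-1}$ respectively. Also $\bar F(z_y)\le C(1+y)^{d-q}\bar F(z)$ and $\bar F(z)-\bar F(z_y)\asymp(y\wedge1)\bar F(z)$.
\item[(c)] Let $z,z'\to\infty$ and $l\in(0,\infty)$. Then $f(z')/f(z)\to l$ if and only if $\bar F(z')/\bar F(z)\to l^\gamma$, and in that case $a(z')\asymp a(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For regularly varying $f$, (a) follows from the uniform convergence theorem and Potter's bounds \cite[Theorems 1.5.2, 1.5.6]{BGT}. In the exponential case, \eqref{e:vm} gives $a(z)=o(z)$ and $|a(z_y)/a(z)-1|\le\epsilon(1+y)$ for any $\epsilon>0$ and large $z$. Then (a), with $q=1/\epsilon$, follows from
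\[
\frac{f(z_y)}{f(z)}=\exp\Big(-\int_0^y\frac{a(z)}{a(z_u)}\,du\Big).
\]
For (b), apply (a) and dominated convergence to
\[
\bar F(z_y)=s_{d-1}a(z)z^{d-1}\int_y^\infty(1+ua(z)/z)^{d-1}f(z_u)\,du .
\]
This formula also gives $\bar F(z_y)/\bar F(z)\to\kappa(y)^\gamma$ locally uniformly. For (c), pass to subsequences and assume by symmetry that $z'=z_y$ with $y\ge0$. Either hypothesis keeps $y$ bounded, so we may assume $y\to y_0$. The two ratios then tend to $\kappa(y_0)$ and $\kappa(y_0)^\gamma$. The last claim follows from (b).
\end{proof}

By (b) and \eqref{e:reg}, $R_n/r_n\to\infty$. By (c), $m_k/m_n\to1$ whenever $k/n\to1$.

Let $\Gamma_1<\Gamma_2<\cdots$ be the points of an independent unit rate Poisson process. For $s,v\le2$ define
\[
\PP_n(s,v)=\{X_i/r_n:\ \Gamma_i\le sn,\ n\bar F(|X_i|)\le vm\},\qquad Z_n(s,v,t)=\chi(\PP_n(s,v),t),
\]
and put $Z_n(t)=Z_n(1,1,t)$. The set $\PP_n(s,v)$ is a Poisson process with $svm$ points on average. It has intensity $sg$ outside a centred ball, its \emph{hole}, where $g(x)=nr_n^df(r_nx)$. The \emph{mass} of a set is the integral of $g$ over it.

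Let $R_*$ be the radius of the hole for $v=2$. By Lemma \ref{l:tail}, $g(R_*)\asymp1$ and $g\le C$ outside $B(0,R_*)$. Unless stated otherwise, $(s,v)$ ranges over $[1/2,2]^2$.

\begin{lemma}\label{l:mom}
We have $\E Z_n(t)/m\to\mu(t)$ and $\Cov(Z_n(t),Z_n(t'))/m\to\Sigma(t,t')$.
\end{lemma}

\begin{proof}
Let $g^*=g\one\{|x|\ge R_n/r_n\}$. Under the probability density $g^*/m$, write $r_nx=(R_n+Ya(R_n))\theta$ with $|\theta|=1$. The direction $\theta$ is uniform and independent of $Y$. By Lemma \ref{l:tail} and Scheff\'e's lemma, $Y$ converges to $\rho$ in total variation. For fixed $Y,\theta,y$,
\[
\frac{r_n|x+y|-R_n}{a(R_n)}=Y+\frac{r_n}{a(R_n)}\big(\langle\theta,y\rangle+o(1)\big).
\]
So Lemma \ref{l:tail}(a) gives $g^*(x+y)\to\Lambda(y)$ almost everywhere, with $Y$ in place of $\rho$. By bounded convergence, every bounded measurable $\varphi$ with compact support satisfies
\begin{equation}\label{e:loc}
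\frac1m\iint\varphi(\y)\,g^*(x)\prod_{i=1}^kg^*(x+y_i)\,d\y\,dx\to\E\int\varphi\,d\Lambda^k .
\end{equation}
Let $\nu=g^*dx$. The Mecke formula gives $\E Z_n(t)=\sum_k\frac{(-1)^k}{(k+1)!}\int h_t\,d\nu^{k+1}$. Sorting pairs of simplices by their number $j$ of common vertices, it also gives
\[
\Cov(Z_n(t),Z_n(t'))=\sum_{j\ge1}\sum_{k,k'\ge0}\frac{(-1)^{k+k'}}{j!\,k!\,k'!}\int h_t(\mathbf x\cup\y)h_{t'}(\mathbf x\cup\y')\,d\nu^{j+k+k'} .
\]
By locality, an integral over $i$ points is at most $mC^i$. Hence \eqref{e:loc} applies term by term.
\end{proof}

\begin{lemma}\label{l:dep}
Let $I=[0,T]$ or $I=[0,\infty)$, and suppose that $\Var Z_n(s,v,2t)\le Cm$ for all $s,v$ and $t\in I$.
\begin{enumerate}
\item[(a)] The laws of $\chi_n$ and $Z_n$ are at total variation distance $o(1)$, and $\|\E\chi_n-\E Z_n\|_I=o(\sqrt m)$.
\item[(b)] For each $\delta\in(0,1/2)$ there is $b_0>1$ with the following property. Almost surely, for large $n$ and $n\le k\le b_0n$, we have $|\ell_k/\ell_n-1|\le\delta$, and there are $s,v,\varsigma\in[1-\delta,1+\delta]$ such that
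\[
\sup_{t\in I}|\tilde\chi_k(t)-\tilde Z_n(s,v,\varsigma t)|=o(\ell_n)\quad\text{uniformly in }k.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Given their sizes, the two point clouds have the same law. The sizes are binomial and Poisson with mean $m$. Writing $N_\lambda$ for a Poisson variable of mean $\lambda$, the likelihood ratio at size $j$ is
\[
\mathcal L(j)=\P(N_{n-m}=n-j)/\P(N_n=n).
\]
Since $m/n\to0$, Stirling's formula gives $\sup\mathcal L\le1+o(1)$. Under the Poisson law $\E\mathcal L=1$, so $\E(\mathcal L-1)^2=o(1)$. Both claims follow from the Cauchy--Schwarz inequality, since $\E\chi_n-\E Z_n=\E[(\mathcal L-1)\tilde Z_n]$.

(b) Take $s=\Gamma_k/n$, $v=nm_k/(km_n)$ and $\varsigma=r_k/r_n$. These are within $\delta$ of $1$ if $b_0$ is close to $1$, and so is $\ell_k/\ell_n$. We have
\[
\chi_k(t)=Z_n(s,v,\varsigma t),\qquad Z_k(t)=Z_n(k/n,v,\varsigma t).
\]
Differentiating the Poisson weights gives $\partial_s\E Z_n=s^{-1}\Cov(Z_n,\#\PP_n(s,v))=O(m)$. By (a), the error in (b) is therefore at most $Cm|\Gamma_k-k|/n+o(\sqrt m)$. This is $o(\ell_n)$, because $|\Gamma_k-k|=O(\sqrt{k\log\log k})$ almost surely and $m/n\to0$.
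\end{proof}

\subsection{Concentration}

Call a family indexed by $z\in\Z^d$ \emph{$k_0$-dependent} if subfamilies at $\ell^\infty$-distance greater than $k_0$ are independent. From now on $K\ge1$ is a constant and
\[
1\le\lambda\le K\log m .
\]
By \eqref{e:reg}, the choice $\lambda=2\log\log n$ is allowed for a suitable $K$. In the next two lemmas, $C$ depends only on $K$, $d$, $k_0$, the parameter box and finitely many of the $C_p$.

\begin{lemma}\label{l:bern}
Let $(V_z)$ be $k_0$-dependent, with $\sum_z\E|V_z|^p\le C_pm$ for all integers $p\ge1$, and $\sum_z\E V_z^2\le\sigma^2m$. Then $\Var(\sum_zV_z)\le C\sigma^2m$ and
\[
\P\Big(\Big|\sum_z\tilde V_z\Big|>C\big(\sigma\sqrt{m\lambda}+m^{1/4}\big)\Big)\le Ce^{-\lambda}.
\]
\end{lemma}

\begin{proof}
The variance bound follows from $k_0$-dependence. Replace $V_z$ by $V_z\one\{|V_z|\le m^{1/10}\}$. For large $p$, this changes the sum with probability at most $C_pm^{1-p/10}\le Ce^{-\lambda}$, and changes its mean by $O(1)$. Each residue class modulo $k_0+1$ is an independent family. Bernstein's inequality bounds its deviation by $C(\sigma\sqrt{m\lambda}+m^{1/10}\lambda)$ outside an event of probability $2e^{-\lambda}$.
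\end{proof}

\begin{lemma}\label{l:chain}
Let $(Y_z)$ be $k_0$-dependent random functions on a fixed box in $\R^3$, and put $S=\sum_zY_z$. Suppose that $\sum_z\E\sup|Y_z|^p\le C_pm$ for all integers $p\ge1$. Suppose also that, for some $1\le A\le m^K$ and every subbox $J$,
\begin{equation}\label{e:osc}
\sum_z\P(Y_z\text{ is not constant on }J)\le Am\diam J .
\end{equation}
If $m^{-K}\le\delta\le1/2$, then with probability at least $1-Ce^{-\lambda}$,
\[
\sup_{|\pp-\pp'|\le\delta}|\tilde S(\pp)-\tilde S(\pp')|\le C\Big((A\delta)^{1/4}\sqrt{m(\lambda+\log(1/\delta))}+m^{1/3}\Big).
\]
\end{lemma}

\begin{proof}
Let $O_z(J)$ be the oscillation of $Y_z$ on $J$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{e:cs}
\sum_z\E O_z(J)^i\le Cm(A\diam J)^{1/2},\qquad i=1,2.
\end{equation}
Use dyadic grids of levels $j_0\le j\le j_1$, where $2^{-j_0}\asymp\delta$ and $j_1=j_0+\lceil\log_2(Am^2)\rceil=O(\log m)$. At level $j$ there are $O(8^j)$ pairs of grid points at distance $O(2^{-j})$. Apply Lemma \ref{l:bern}, with $\lambda+3j$ in place of $\lambda$, to the increment over each pair. Since $8<e^3$, outside an event of probability $Ce^{-\lambda}$ all these increments of $\tilde S$ are at most
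\[
C\big((A2^{-j})^{1/4}\sqrt{m(\lambda+j)}+m^{1/4}\big).
\]
Apply the same lemma to $V_z=O_z(J)$ for each box $J$ of level $j_1$. By \eqref{e:cs}, $\sum_z\E V_z=O(1)$, so $\tilde S$ oscillates by at most $Cm^{1/4}$ on every such box, with the same kind of exceptional probability. Join $\pp$ to $\pp'$ through their successive grid approximations and sum over $j$.
\end{proof}

\subsection{Proof of part (i) of Theorems \ref{t:rv} and \ref{t:exp}}

Fix $I=[0,T]$ and write $\B=\B_I$.

\smallskip
\emph{Step 1: equicontinuity.} On $[1/2,2]^2\times[0,2T]$ write $Z_n=\sum_zY_z$, where $Y_z$ is the signed count of the simplices whose lexicographically first vertex lies in $z+[0,1)^d$. This family is $k_0$-dependent, with $k_0$ depending on $T$.

Let $N_z$ count the points of $\PP_n(2,2)$ in this cell, and let $N_z'$ count those within distance $2c_0T$ of it. Then $|Y_z|\le W_z:=2^{N'_z}\one\{N_z\ge1\}$. Since $g$ is bounded, the Mecke formula gives $\E W_z^p\le\E[N_z2^{pN_z'}]\le C_p\E N_z$. Hence $\sum_z\E W_z^p\le C_pm$.

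The Mecke formula and locality also give the following fact.
\begin{itemize}
\item[$(*)$] If a set of pairs $(\Gamma,X)$ contains on average $m'$ points of $\PP_n(2,2)$, then on average at most $Cm'$ simplices of $\K(\PP_n(2,2),2T)$ have a vertex in it.
\end{itemize}
So moving $(s,v)$ within a box of diameter $\delta$ affects on average at most $Cm\delta$ simplices. Next, $\int h_t(0,\y)\,d\y=t^{dk}\int h_1(0,\y)\,d\y$ for $\y\in(\R^d)^k$. The expected number of simplices born between times $t$ and $t+\delta\le 2T$ is thus at most
\begin{equation}\label{e:born}
Cm\sum_{k\ge1}\frac{C^k}{(k+1)!}\big((t+\delta)^{dk}-t^{dk}\big)\le Cm\delta .
\end{equation}
This proves \eqref{e:osc} with $A=C$. Lemma \ref{l:chain} now shows that, for fixed $\delta\le1/2$,
\begin{equation}\label{e:mod}
\P\Big(\sup_{|\pp-\pp'|\le\delta}|\tilde Z_n(\pp)-\tilde Z_n(\pp')|>C\delta^{1/5}\sqrt{m\lambda}\Big)\le Ce^{-\lambda}.
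\end{equation}

Lemma \ref{l:bern} gives $\Var Z_n\le Cm$ on the box, so Lemma \ref{l:dep} applies. By \eqref{e:born}, the functions $\E Z_n/m$ are uniformly Lipschitz in $t$. Lemmas \ref{l:mom} and \ref{l:dep}(a) then yield
\begin{equation}\label{e:mean}
\|\E\chi_n/m-\mu\|_I\to0 .
\end{equation}
Finally, \eqref{e:cs} and Lemma \ref{l:mom} give $\Sigma(t,t)-2\Sigma(t,t')+\Sigma(t',t')\le C|t-t'|^{1/2}$. So $\B$ is bounded and equicontinuous. It is closed under pointwise limits, and hence compact.

\smallskip
\emph{Step 2: finitely many times.} Let $\epsilon_n\to0$ be any non-negative sequence, and put $\PP^*=\PP_n(1,1)\setminus\PP_n(\epsilon_n,1)$. Tile $\R^d$ by cubes $Q$ of side $L=\lceil\log m\rceil$ that are unions of unit cells. By averaging over integer shifts, we can choose the tiling so that on average at most $Cm/L$ points of $\PP_n(1,1)$ lie within $c_0T$ of a boundary. Let $W_Q$ be the number of simplices of $\K(\PP^*\cap Q,T)$, and set
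\[
Z_n^*(t)=\sum_Q\chi(\PP^*\cap Q,t)\,\one\{W_Q\le m^{1/10}\}.
\]
The summands are independent. Since $\sum_Q\E W_Q^p\le C_pL^{dp}m$ for every $p$, removing the indicators changes the sum with probability $O(m^{-K})$, and by $o(1)$ in $L^2$.

Without the indicators, the difference from $Z_n(t)$ comes from simplices that cross a boundary or have a vertex in $\PP_n(\epsilon_n,1)$. By $(*)$ there are $o(m)$ of these on average. The difference is therefore $\sum_zV_z$, with $|V_z|\le W_z$ and $\sum_z\P(V_z\ne0)=o(m)$. By the Cauchy--Schwarz inequality, Lemma \ref{l:bern} applies with $\sigma=o(1)$. Thus, for each $t\in I$,
\begin{equation}\label{e:star}
\Var(Z_n(t)-Z_n^*(t))=o(m),\qquad
\P\big(|\tilde Z_n(t)-\tilde Z_n^*(t)|>o(1)\sqrt{m\lambda}\big)\le Ce^{-\lambda}.
\end{equation}

Fix a finite set $F\subset I$ and $\vartheta\in\R^F$. A centred variable with $|V|\le\epsilon\le1$ satisfies $\log\E e^V=\frac12(1+O(\epsilon))\E V^2$. Apply this to each summand of $Z_n^*$. With Lemma \ref{l:mom} and \eqref{e:star}, we obtain
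\begin{equation}\label{e:mgf}
\log\E\exp\big(\sqrt{\lambda/m}\,\langle\vartheta,\tilde Z_n^*|_F\rangle\big)=\tfrac\lambda2\big(\vartheta^\top\Sigma_F\vartheta+o(1)\big),
\end{equation}
where $\Sigma_F=(\Sigma(t,t'))_{t,t'\in F}$.

Taking $\lambda=1$ gives convergence of the finite-dimensional distributions of $\tilde Z_n/\sqrt m$. Inequality \eqref{e:mod}, with $\lambda$ a large constant, gives asymptotic equicontinuity. These two properties imply weak convergence to a continuous limit \cite[Theorems 1.5.4, 1.5.7]{VW}. Lemma \ref{l:dep}(a) transfers the central limit theorem to $\chi_n$.

Now take $\lambda=\log\log n$. The limit in \eqref{e:mgf} is finite and differentiable in $\vartheta$, so the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ} applies. The vectors $\tilde Z_n^*|_F/\ell_n$ satisfy the large deviation principle with speed $\log\log n$ and good rate function
\[
\mathcal I(y)=\sup_\vartheta\big(\langle\vartheta,y\rangle-\vartheta^\top\Sigma_F\vartheta/4\big).
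\]
This function is homogeneous of degree two, and $\{\mathcal I\le1\}=\B|_F$. So for every $\epsilon>0$ and $\phi\in\B$ there is $c>0$ with
\begin{align}
\P\big(\dist(\tilde Z_n^*|_F/\ell_n,\B|_F)\ge\epsilon\big)&\le(\log n)^{-1-c},\label{e:up}\\
\P\big(\|\tilde Z_n^*/\ell_n-\phi\|_F<\epsilon\big)&\ge(\log n)^{-1+c}.\label{e:low}
\end{align}

\smallskip
\emph{Step 3: the almost sure laws.} Given $\epsilon>0$, take $\delta$ small, let $F$ be a $\delta$-net of $I$, and take $b_0$ from Lemma \ref{l:dep}(b). Let $n_j=\lceil b_0^{j/2}\rceil$. With $\lambda=2\log\log n_j$, the bounds \eqref{e:mod}, \eqref{e:star} and \eqref{e:up} are summable in $j$. By the Borel--Cantelli lemma and the equicontinuity of $\B$, almost surely $\dist(\tilde Z_{n_j}/\ell_{n_j},\B)\le C\epsilon$ for large $j$. Lemma \ref{l:dep}(b) and \eqref{e:mod} extend this bound to $U_k$ for $n_j\le k\le n_{j+1}$. Hence $\dist(U_k,\B)\to0$ almost surely. Since $\ell_n=o(m_n)$, the strong law follows from \eqref{e:mean}.

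For the limit points, take $n_j=j^j$ and $\epsilon_{n_j}=n_{j-1}/n_j$. Then $Z^*_{n_j}$ depends only on the pairs $(\Gamma_i,X_i)$ with $n_{j-1}<\Gamma_i\le n_j$, so these processes are independent. The bounds \eqref{e:low} have a divergent sum along $(n_j)$, while \eqref{e:mod} and \eqref{e:star} remain summable. The two Borel--Cantelli lemmas and Lemma \ref{l:dep}(b) give $\liminf_j\|U_{n_j}-\phi\|_I\le C\epsilon$ almost surely. Let $\epsilon\downarrow0$, and let $\phi$ run through a countable dense subset of $\B$. \qed

\subsection{Proof of part (ii) of Theorems \ref{t:rv} and \ref{t:exp}}

If $\zeta=0$, then $\mu\equiv1$, whereas $\chi_n(t)\le1$ for large $t$. So the strong law fails on $[0,\infty)$.

Assume now that $\zeta>0$, and put $\hat a(u)=a(r_nu)/r_n$. Lemma \ref{l:tail} holds for $(g,\hat a)$ on $[R_*,\infty)$, and it gives
\begin{equation}\label{e:size}
c\le\hat a(R_*)\le R_*,\qquad m\asymp\hat a(R_*)R_*^{d-1},\qquad cm^{1/d}\le R_*\le Cm .
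\end{equation}

For a finite set $\Y$, let $\cc$ and $\varrho$ be the centre and radius of its smallest enclosing ball, and put $\hat\cc=\cc/|\cc|$. The centre is a convex combination $\sum_i\lambda_ix_i$ of at most $d+1$ points of $\Y$ on the boundary of that ball. Consequently
\begin{equation}\label{e:norm}
\sum_i\lambda_i|x_i|^2=|\cc|^2+\varrho^2 .
\end{equation}

Call $\Y\subset\X$ \emph{critical} in $\X$ if it lies on the boundary of its smallest enclosing ball and $B(\cc,\varrho)\cap\X=\emptyset$. Almost surely our points are in general position. A critical set then has at most $d+1$ points. Moreover, the subsets of $\X$ with a given smallest enclosing ball consist of all the points of $\X$ on its boundary, together with any choice of interior points \cite{BE}. Their signs cancel unless the interior is empty. The full simplex has Euler characteristic one, so
\begin{equation}\label{e:morse}
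\chi(\X,t)=\one\{\X\neq\emptyset\}-\sum_{\Y\text{ critical},\ 2\varrho>t}(-1)^{\#\Y-1}.
\end{equation}
A critical set is \emph{central} if $|\cc|<\varrho$, and \emph{peripheral} otherwise. We bound the two kinds separately.

\begin{lemma}\label{l:per}
Fix $K_1\ge1$ and let $1\le r\le m^{K_1}$. Let $W_z$ count the sets with $r<\varrho\le2r$ and $\cc\in r(z+[0,1)^d)$ that are critical and peripheral in $\PP_n(s,v)$ for some $(s,v)$. There is $\beta>0$ such that, for every integer $p\ge1$ and uniformly in $r$,
\[
\sum_z\E W_z^p\le C_pr^{-\beta}m .
\]
\end{lemma}

\begin{proof}
Call $x$ a \emph{root} if it is the vertex of smallest norm in one of these sets. For $u=|x|$ put
\[
w=r\wedge u,\qquad b=r\wedge\hat a(u)\le w,\qquad G=G(u)=g(u)\,b\,w^{d-1}.
\]
Let $N(x)$ count the points of $\PP_n(2,2)$ in $B(x,(\sqrt d+5)r)\setminus B(0,u)$. In each cell, choose the innermost vertex among all the sets counted there. A point is chosen by boundedly many cells, so
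\begin{equation}\label{e:root}
\sum_zW_z^p\le C\sum_{x\text{ root}}N(x)^{p(d+1)} .
\end{equation}
At radius $u+y\hat a(u)$, the sphere meets $B(x,Cr)$ in area at most $Cw^{d-1}(1+y)^{d-1}$. By Lemma \ref{l:tail}(a), the region defining $N(x)$ has mass at most $CG$. The part of it outside $B(0,u+r/2)$ has mass at most $CG(r/\hat a(u))^{d-q}$ when $\hat a(u)\le r$.

We claim that, for every $k$ and $G\ge1$, a point added at $x$ with any arrival time satisfies
\begin{equation}\label{e:claim}
\P(x\text{ is a root})\le C_kG^{-k}.
\end{equation}
If $x$ is a root, then $B(\cc,\varrho)\setminus B(0,u)$ contains no point of $\PP_n(1/2,2)$, whatever the value of $(s,v)$. By \eqref{e:norm} and $|\cc|\ge\varrho$,
\begin{equation}\label{e:level}
|\cc|-\varrho\le u\le|\cc|+\varrho/2 .
\end{equation}
Put $M=(w/b)^{d-1}\ge1$. There are two cases.

Suppose that $M\le\sqrt G$. By \eqref{e:level}, the empty region contains $B((u+b/4)\hat\cc,b/4)$. The centre of this ball lies on a fixed sphere and within $4r$ of $x$. So it contains one of $CM$ deterministic balls of radius $b/8$, each of mass at least $cg(u)b^d=cG/M$. The probability of this is at most $CMe^{-cG/M}\le C\sqrt Ge^{-c\sqrt G}$.

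Suppose that $M>\sqrt G$. Then $b=\hat a(u)<w$, which can happen only in the exponential case. The probability that some vertex has norm at least $u+r/2$ is at most
\[
CG(r/\hat a(u))^{d-q}\le CG^{1-(q-d)/(2d-2)},
\]
and $q$ is as large as we wish. If there is no such vertex, then $|\cc|\le u+\varrho/2$, and \eqref{e:level} gives $B(u\hat\cc,r/2)\subset B(\cc,\varrho)$. The empty region then contains one of $O(1)$ deterministic sets $B(y,w/4)\setminus B(0,u)$ with $|y|=u$. Each has mass at least $cG$, so this has probability at most $Ce^{-cG}$. This proves \eqref{e:claim}.

Apply the Mecke formula and the Cauchy--Schwarz inequality to \eqref{e:root}. Since $N(x)-1$ is Poisson with mean at most $CG$, we get
\begin{equation}\label{e:int}
\sum_z\E W_z^p\le C_p\int_{|x|\ge R_*}\frac{g(x)}{1+G(|x|)}\,dx .
\end{equation}

Write $u=R_*+y\hat a(R_*)$, and let $\upsilon m$ be the mass outside $B(0,u)$, so that $0<\upsilon\le2$. Lemma \ref{l:tail} gives
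\[
\upsilon m\asymp g(u)\hat a(u)u^{d-1},\qquad \upsilon\le C(1+y)^{d-q},\qquad u\le(1+y)R_*,\qquad \hat a(u)\le2(1+y)\hat a(R_*).
\]
With \eqref{e:size}, these imply that $g(u)$ and $g(u)\hat a(u)$ are both at least $c\upsilon(1+y)^{-d}\ge c\upsilon^{K_2}$, for a constant $K_2\ge1$. Hence $G\ge c\upsilon^{K_2}(r\wedge R_*)$. Use $(1+G)^{-1}\le G^{-1/(2K_2)}$ and integrate in $\upsilon$. The integral in \eqref{e:int} is then at most $Cm(r\wedge R_*)^{-1/(2K_2)}$. Finally, $r\wedge R_*\ge cr^{1/(dK_1)}$ by \eqref{e:size}.
\end{proof}

\begin{lemma}\label{l:cen}
For every $k$, with probability $1-O(m^{-k})$, each of the sets $\PP_n(s,v)$ has at most $m^{1/4}$ central critical sets.
\end{lemma}

\begin{proof}
Consider a central critical set. Let $u$ be the radius of the hole of $\PP_n(s,v)$, and put $\Delta=|\cc|+\varrho-u$. All vertices have norm in $[u,u+\Delta]$. By \eqref{e:norm}, $u\le\varrho+|\cc|/2$, so $\Delta\ge|\cc|/2$.

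The origin lies in $B(\cc,\varrho)$. A ray from the origin with direction $e$, where $\omega=\langle e,\hat\cc\rangle\ge11/12$, leaves this ball at distance
\[
|\cc|\omega+\sqrt{\varrho^2-|\cc|^2(1-\omega^2)}\ge|\cc|+\varrho-3|\cc|(1-\omega)\ge u+\Delta/2 .
\]
So $\PP_n(1/2,2)$ has no point with such a direction and with norm in $[u,u+\Delta/2)$.

Fix finitely many open spherical caps, such that every set $\{e:\langle e,\hat\cc\rangle\ge11/12\}$ contains one of them. Put $\epsilon=1/(5d+5)$. Split the exterior of $B(0,R_*)$ into concentric shells with masses in $[m^\epsilon,2m^\epsilon]$. With probability $1-O(m^{-k})$, every shell has at most $Cm^\epsilon$ points of $\PP_n(2,2)$, and has a point of $\PP_n(1/2,2)$ with direction in each cap.

On this event, the annulus with radii $[u,u+\Delta/2)$ contains no full shell, so its mass is at most $4m^\epsilon$. By Lemma \ref{l:tail}(b), the annulus with radii $[u,u+\Delta]$ has mass at most $Cm^\epsilon$, and hence holds at most $Cm^\epsilon$ points. Apply this to the central critical set with the largest $\Delta$. All central critical sets of $\PP_n(s,v)$ are drawn from these points, so there are at most $Cm^{\epsilon(d+1)}\le m^{1/4}$ of them.
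\end{proof}

\begin{proposition}\label{p:tail}
For the \v Cech complex with $\zeta>0$, there are $\beta,C>0$ such that the following holds for every $T\ge2$ and all large $n$. With suprema over all $s,v$ and all $t\ge T$,
\[
\sup|\E Z_n|+\sup\Var Z_n\le CT^{-\beta}m,\qquad
\P\big(\sup|\tilde Z_n|>CT^{-\beta}\sqrt{m\lambda}\big)\le Ce^{-\lambda}.
\]
\end{proposition}

\begin{proof}
Fix $k\ge K+4(d+1)$. By Lemma \ref{l:tail}(b) and \eqref{e:size}, there is $K_1$ such that $\PP_n(2,2)\subset B(0,m^{K_1})$ with probability $1-O(m^{-k})$.

Let $r$ run through the powers of two in $(T/4,m^{K_1}]$. Let $S_r(s,v,t)$ be the part of the sum in \eqref{e:morse} that comes from peripheral sets with $r<\varrho\le2r$. Then $Z_n=-\sum_rS_r+\mathcal R$ for $t\ge T$. By Lemma \ref{l:cen}, $\sup|\mathcal R|\le1+m^{1/4}$ with probability $1-O(m^{-k})$. In all cases $\sup|\mathcal R|\le1+(\#\PP_n(2,2))^{d+1}$. So $\E\sup\mathcal R^2\le Cm^{1/2}$, and $\mathcal R$ is negligible in all three bounds.

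The function $S_r$ is constant in $t$ on $[0,2r]$ and on $[4r,\infty)$. We regard it as a function of $(s,v,t/r)\in[1/2,2]^2\times[2,4]$. Split it as $\sum_zY_z$ according to the cell $r(z+[0,1)^d)$ containing $\cc$. This family is $k_0$-dependent for an absolute $k_0$, and $|Y_z|\le W_z$. With $\beta_0\le1$ the exponent of Lemma \ref{l:per},
\[
|\E S_r|+\Var S_r\le Cr^{-\beta_0}m .
\]
Summing the means and the standard deviations over $r$ proves the first assertion.

On a box of diameter $\delta$, the function $Y_z$ can change in only two ways. A point within $2r$ of the cell may enter or leave $\PP_n(s,v)$. Or $t$ may pass the value $2\varrho$ of a set of at most $d+1$ such points. Counting as in \eqref{e:born}, with only the first $d$ terms, gives \eqref{e:osc} with $A=Cr^{d^2}$.

Take $\delta=r^{-d^2-4}/2$. Apply Lemma \ref{l:bern} at the $O(\delta^{-3})$ points of a $\delta$-grid, and Lemma \ref{l:chain} between them. In both lemmas replace $\lambda$ by $\lambda+C\log r$, which is $O(\log m)$. Outside an event of probability $Ce^{-\lambda}/r$ we obtain
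\[
\sup|\tilde S_r|\le C\big(r^{-\beta_0/2}\sqrt{m(\lambda+\log r)}+m^{1/3}\big).
\]
Summing over the $O(\log m)$ values of $r$ proves the second assertion, with $\beta=\beta_0/3$.
\end{proof}

We can now finish part (ii). Proposition \ref{p:tail} and Step 1 above show that Lemma \ref{l:dep} applies with $I=[0,\infty)$. Letting $n\to\infty$ in the proposition gives $|\mu(t)|+\Sigma(t,t)\le Ct^{-\beta}$ for $t\ge2$. So the functions in $\B_{[0,\infty)}$ tend to zero uniformly at infinity, this set is compact, and \eqref{e:mean} holds on $[0,\infty)$.

Take $\lambda=2\log\log n$ along a geometric sequence. The proposition, the Borel--Cantelli lemma and Lemma \ref{l:dep}(b) give
\[
\limsup_{n\to\infty}\sup_{t\ge2T}|U_n(t)|\le CT^{-\beta}\quad\text{a.s.}
\]
The restriction of $\B_{[0,\infty)}$ to $[0,2T]$ is $\B_{[0,2T]}$. Combining these facts with part (i) on $[0,2T]$ and letting $T\to\infty$ proves both almost sure laws. With $\lambda$ a large constant, the proposition shows that $\sup_{t\ge T}|\tilde Z_n(t)|/\sqrt m$ is small in probability for large $T$. Together with part (i) and Lemma \ref{l:dep}(a), this gives the central limit theorem on $[0,\infty)$. \qed

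\subsection{Proof of part (iii) of Theorems \ref{t:rv} and \ref{t:exp}}

Put $R=R_n$, $D=d(d-1)/2$ and $t=t_n(\epsilon)$, where $\epsilon>0$ is small. In all the stated cases $m=O(R^D)$, and $g\ge c$ on the shell $R\le|x|\le R+1$. Constants below do not depend on $\epsilon$. The total variation bound in Lemma \ref{l:dep}(a) does not use the variance hypothesis, so we may work with $\PP=\PP_n(1,1)$.

We sort the Vietoris--Rips simplices by their smallest enclosing balls. Those with $\varrho\le t/2$ form the \v Cech complex. By Proposition \ref{p:tail}, their total contribution is $o(m)$ in probability.

Consider the remaining simplices. Write $\cc=\sum_{i=0}^d\lambda_ix_i$ as in \eqref{e:norm}, repeating a vertex if necessary. Then $\varrho^2=\frac12\sum_{i\ne j}\lambda_i\lambda_j|x_i-x_j|^2$, which can be rearranged as
\begin{equation}\label{e:jung}
\frac{d\,t^2}{2(d+1)}-\varrho^2=\frac12\sum_{i\ne j}\lambda_i\lambda_j\big(t^2-|x_i-x_j|^2\big)+\frac{t^2}2\sum_i\Big(\lambda_i-\frac1{d+1}\Big)^2 .
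\end{equation}
In particular $\varrho\le t/\sqrt2$ and $\varrho^2\le R^2+2\epsilon R$, which is Jung's inequality.

Call $z\in\PP\cap B(\cc,\varrho)$ a \emph{cone point} if it is within distance $t$ of every point of $\PP$ in the closed ball. Adding or removing a cone point preserves the smallest enclosing ball and the property of being a simplex. So the simplices with this ball contribute zero. We distinguish three ranges of $|\cc|$.

\smallskip
\emph{Case 1: $1<|\cc|\le0.8R$.} Fix a small $\delta_0=\delta_0(d)\le0.1$. With probability tending to one, for every unit vector $e_*$ there is a point $ue\in\PP$ with $R\le u\le R+1/20$, $|e|=1$ and $|e-e_*|\le\delta_0$. Take $e_*=\hat\cc$. By \eqref{e:norm}, $\varrho^2\ge R^2-|\cc|^2$, so
\[
|ue-\cc|^2-\varrho^2\le u^2-R^2-2|\cc|\big(u\langle e,\hat\cc\rangle-|\cc|\big)\le0.11R-0.2R<0 .
\]
Any $y$ in the closed ball with $|y|\ge R$ satisfies $2\langle y,\cc\rangle\ge|y|^2-\varrho^2$. Therefore
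\[
|y-R\hat\cc|^2\le|y|^2+R^2-\frac R{|\cc|}\big(|y|^2-\varrho^2\big)\le2R^2+\frac R{|\cc|}(\varrho^2-R^2)\le(2+2\epsilon)R^2 .
\]
Since $t^2>(2+2/d)R^2$, the point $ue$ is a cone point when $\epsilon$ and $\delta_0$ are small. This case contributes zero.

\smallskip
\emph{Case 2: $|\cc|>0.8R$.} In the exponential case $R/a(R)\ge R^{\tau/2}$. Lemma \ref{l:tail}(b), with $q$ large, then shows that $\PP\subset B(0,1.05R)$ with probability tending to one. On this event \eqref{e:norm} gives $|\cc|^2\le(1.05R)^2-R^2/2<(0.8R)^2$, so Case 2 does not occur.

In the regularly varying case, any point of $\PP$ in $B(\cc,t/4)$ is a cone point, because $t/4+t/\sqrt2<t$. The ball $B(\cc,t/4)$ contains a ball of radius $R/20$ outside the hole. Tile $\R^d$ by cubes $Q$ of side $R$. Let $Q^+$ be the $2R$-neighbourhood of $Q$ with the hole removed, and let $M_Q$ be its mass. On each $Q^+$ the function $g$ varies by a bounded factor.

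So the probability that some centre in $Q$ lacks a cone point is at most $Ce^{-cM_Q}$. Since $\sum_QM_Q\le CR^d$, there is $C_1$ such that, with probability tending to one, only cubes with $M_Q\le C_1\log R$ contribute. On these $Q^+$ we have $g\le CR^{-d}\log R$. By regular variation, their masses sum to at most $mR^{-\beta}$ for some $\beta>0$.

Simplices with the same convex hull have the same diameter and smallest enclosing ball, and their signs sum to $0$ or $\pm1$. Hence the contribution of $Q$ is bounded by the number of non-empty subsets of $\PP\cap Q^+$ in convex position. Cover $Q^+$ by $Ck^d$ grid cubes of side $R/k$. The boundary of a convex set meets at most $Ck^{d-1}$ of them, and these have mass at most $CM_Q/k$ within $Q^+$. A Poisson variable $N$ of mean $l$ satisfies $\E[2^N-1]\le le^l$. The expected number of such subsets is therefore at most
\[
C2^{Ck^d}M_Q\,R^{CC_1/k}.
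\]
Choose $k>CC_1/\beta$ and sum over $Q$. Case 2 contributes $o(m)$ in probability.

\smallskip
\emph{Case 3: $|\cc|\le1$.} Now $\varrho^2\ge R^2-1$ by \eqref{e:norm}, so the left side of \eqref{e:jung} is at most $3\epsilon R$. Thus every $\lambda_i$ is at least $1/(2d+2)$. From \eqref{e:jung} and \eqref{e:norm} we get
\[
|x_i-x_j|^2=t^2+O(\epsilon R)\quad(i\ne j),\qquad |x_i|^2=R^2+O(\epsilon R).
\]
Let $e_0,\dots,e_d$ be the vertices of a regular simplex on the unit sphere. The Gram matrices of $(x_i/R)$ and $(e_i)$ differ by $O(\epsilon/R)$. Polar decomposition gives an orthogonal matrix $\Omega$ with $|x_i-R\Omega e_i|\le C\epsilon$ for all $i$.

Any further vertex $y$ has $|y|\ge R$ and $|y-R\Omega e_i|\le t+C\epsilon$. This gives $\langle y,\Omega e_i\rangle\ge-R/d-C\epsilon$ for all $i$. So $y=(R+C\epsilon)\Omega\sum_ip_ie_i$ for a probability vector $(p_i)$. Since
\[
\Big|\sum_ip_ie_i\Big|^2=1-\frac{d+1}d\Big(1-\sum_ip_i^2\Big)
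\]
and $|y|\ge R$, we get $\max_ip_i\ge1-C\epsilon/R$. Thus every vertex lies within $C\epsilon$ of some $R\Omega e_i$.

Let $\mathcal N$ be a maximal $(\epsilon/R)$-separated subset of the orthogonal group, for the metric $\max_i|\Omega e_i-\Omega'e_i|$. The group has dimension $D$, so $\#\mathcal N\asymp(R/\epsilon)^D$. Put $\Theta=(R/\epsilon)^D\epsilon^{d(d+1)}$. The expected number of Case 3 simplices with more than $d+1$ vertices is at most
\begin{equation}\label{e:higher}
\#\mathcal N\sum_{j\ge d+2}\frac{(C\epsilon^d)^j}{j!}\le C\epsilon^d\Theta .
\end{equation}

Let $\mathcal M$ count those with exactly $d+1$ vertices. The same argument gives $\E\mathcal M\le C\Theta$. For $\Omega\in\mathcal N$, choose one point from each ball $B((R+\epsilon/8)\Omega e_i,\epsilon/8)$. These points lie outside the hole and have diameter at most $t$. Their smallest enclosing ball has $|\cc|\le C\epsilon\le1$. The products of these balls are disjoint for different $\Omega$, so $\E\mathcal M\ge c\Theta$.

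A given point lies within $C\epsilon$ of some $R\Omega e_i$ for at most $C(R/\epsilon)^{D-d+1}$ matrices $\Omega\in\mathcal N$. Hence, given one or more vertices, the expected number of completions to a simplex counted by $\mathcal M$ is at most $C(R/\epsilon)^{D-d+1}$. The Mecke formula yields
\[
\Var\mathcal M\le C(R/\epsilon)^{D-d+1}\,\E\mathcal M=o(\Theta^2).
\]
Apply Chebyshev's inequality to $\mathcal M$ and Markov's inequality to \eqref{e:higher}. All other contributions are $o(m)=o(\Theta)$ in probability, so
\[
\liminf_{n\to\infty}\P\big((-1)^d\chi_n(t)\ge c\Theta\big)\ge1-C\epsilon^d .
\]
This is the spike.

Finally, suppose that $\chi_n/m_n$ converged uniformly on $[0,\infty)$ in probability. By part (i) the limit would be $\mu$. Since $\chi_n(t)\in\{0,1\}$ for all large $t$, we would have $\mu(t)\to0$ as $t\to\infty$. Then $\chi_n(t_n(\epsilon))/m_n\to0$ in probability, which contradicts the spike because $m_n=O(R_n^D)$. \qed

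\begin{thebibliography}{99}

\bibitem{AAF} M. Adamaszek, H. Adams and F. Frick. Metric reconstruction via optimal transport. \emph{SIAM J. Appl. Algebra Geom.} 2 (2018).

\bibitem{AAM} M. Adamaszek, H. Adams and F. Motta. Random cyclic dynamical systems. \emph{Adv. in Appl. Math.} 83 (2017), 1--23.

\bibitem{ABW} R. J. Adler, O. Bobrowski and S. Weinberger. Crackle: the homology of noise. \emph{Discrete Comput. Geom.} 52 (2014), 680--704.

\bibitem{BESY} Yu. Baryshnikov, P. Eichelsbacher, T. Schreiber and J. E. Yukich. Moderate deviations for some point measures in geometric probability. arXiv:math/0603022.

\bibitem{BE} U. Bauer and H. Edelsbrunner. The Morse theory of \v Cech and Delaunay complexes. \emph{Trans. Amer. Math. Soc.} 369 (2017), 3741--3762.

\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.

\bibitem{BA} O. Bobrowski and R. J. Adler. Distance functions, critical points, and the topology of random \v Cech complexes. arXiv:1107.4775.

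\bibitem{DZ} A. Dembo and O. Zeitouni. \emph{Large Deviations Techniques and Applications}, 2nd ed. Springer, 1998.

\bibitem{Kr} J. Krebs. On the law of the iterated logarithm and strong invariance principles in stochastic geometry. arXiv:2002.09764.

\bibitem{LP} G. Last and M. Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.

\bibitem{Lim} U. Lim. Strange random topology of the circle. arXiv:2305.16270.

\bibitem{Ma} D. M. Mason. A strong invariance theorem for the tail empirical process. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 24 (1988), 491--506.

\bibitem{O17} T. Owada. Functional central limit theorem for subgraph counting processes. \emph{Electron. J. Probab.} 22 (2017).

\bibitem{O18} T. Owada. Limit theorems for Betti numbers of extreme sample clouds with application to persistence barcodes. \emph{Ann. Appl. Probab.} 28 (2018).

\bibitem{OA} T. Owada and R. J. Adler. Limit theorems for point processes under geometric constraints (and topological crackle). arXiv:1503.08416.

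\bibitem{OW} T. Owada and Z. Wei. Functional strong law of large numbers for Betti numbers in the tail. arXiv:2103.05799.

\bibitem{ST} Y. Sakihara and K. Tsunoda. Moderate deviations and laws of the iterated logarithm for geometric functionals in the sparse regime. arXiv:2609.14923.

\bibitem{Th} A. M. Thomas. Central limit theorems and asymptotic independence for local $U$-statistics on diverging halfspaces. arXiv:2207.11142.

\bibitem{TOcrit} A. M. Thomas and T. Owada. Functional limit theorems for the Euler characteristic process in the critical regime. arXiv:1910.00751.

\bibitem{TO} A. M. Thomas and T. Owada. Functional strong laws of large numbers for Euler characteristic processes of extreme sample clouds. arXiv:2010.09110.

\bibitem{VW} A. W. van der Vaart and J. A. Wellner. \emph{Weak Convergence and Empirical Processes}. Springer, 1996.

\end{thebibliography}

\end{document}
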